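\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\H{{\mathcal H}}
\def\X{{\mathcal X}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\A{{\mathbb A}}
\def\B{{\mathbb B}}
\def\R{{\mathbb R}}
\def\D{{\mathfrak D}}
\def\I{{\mathfrak I}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\ii{{\rm i}}
\def\wto{\rightharpoonup}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\title{Timoshenko systems with variable wave speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the exponential stability of a nonhomogeneous Timoshenko beam
with a single dissipation. If friction acts on the rotation angle wherever the two
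wave speeds agree, stability holds exactly when the difference of the two
travel times is constant on a set of positive measure. The same criterion is proved
for heat conduction and for fading memory. For Lipschitz coefficients and uniformly positive
friction, we also find the exact growth of the resolvent.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
On the interval $\I=[0,\ell]$, a nonhomogeneous Timoshenko beam
with friction on the rotation angle alone is described by the system
\begin{equation}
\label{TIM}
\begin{cases}
\rho_1\varphi_{tt}-[\kappa(\varphi_x+\psi)]_x=0,\\
\noalign{\vskip1mm}
\rho_2\psi_{tt}-(b\psi_x)_x+\kappa(\varphi_x+\psi)+a\psi_t=0,
\end{cases}
\end{equation}
where $\varphi$ and $\psi$ vanish at $x=0$ and $x=\ell$.
The coefficients $\rho_1,\rho_2,\kappa,b$ are functions of bounded variation on $\I$
with positive infimum, so that composite beams are allowed. The function $a\in L^\infty(\I)$ is
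nonnegative, and the set $\Omega=\{a>0\}$ has positive measure.
Shear and bending waves travel with speeds $1/\sigma_1$ and $1/\sigma_2$, where
$$
\sigma_1=\sqrt{\rho_1/\kappa},\qquad \sigma_2=\sqrt{\rho_2/b}.
$$
Their travel times, and the lag between them, are
$$
\tau_j(x)=\int_0^x\sigma_j(y)\,\d y,\qquad \Phi=\tau_1-\tau_2.
$$

System \eqref{TIM} generates a contraction semigroup $S(t)=\e^{t\A}$ on the energy space.
For constant coefficients, it has been known since \cite{SOU} that
exponential stability is equivalent to the equality $\sigma_1=\sigma_2$.
Variable speeds can cross, touch, or agree on a set with empty interior,
and to our knowledge no necessary and sufficient condition has been available in that case.
The following theorem provides one.

\begin{theorem}
\label{MAIN}
Let $a>0$ almost everywhere on the set $\{\sigma_1=\sigma_2\}$.
Then $S(t)$ is exponentially stable if and only if
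\begin{equation}
\label{LEV}
\operatorname{meas}\{x\in\I:\,\Phi(x)=r\}>0\quad\text{for some }r\in\R.
\end{equation}
\end{theorem}

Nonhomogeneous beams with one dissipation were studied in \cite{AJMR,AKS,RAM}.
We comment on the earlier results in Sections \ref{Nec} and \ref{Suf}, which contain the proofs of the two
implications. If the coefficients are piecewise analytic, or if $\sigma_1-\sigma_2$ does not change sign,
\eqref{LEV} says that the speeds agree on some interval. In general it is strictly weaker,
and it cannot be expressed in terms of the set $\{\sigma_1=\sigma_2\}$, even for smooth coefficients.

The function $\Phi$ also determines the rate of decay. Let
$$
N(\lambda)=\|\e^{\ii\lambda\Phi}\|_{H^{-1}(\I)}
+\Big|\int_0^\ell(\ell-x)\sin[\lambda\Phi(x)]\,\d x\Big|
+\Big|\int_0^\ell x\sin[\lambda(\Phi(x)-\Phi(\ell))]\,\d x\Big|.
$$

\begin{theorem}
\label{RATE}
Let $\rho_1,\rho_2,\kappa,b$ be Lipschitz, and let $a\geq a_0>0$. There are $C,c>0$ such that
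$$
c\max_{|\lambda|\leq\Lambda}\frac1{N(\lambda)^2}
\leq\max_{|\lambda|\leq\Lambda}\|(\ii\lambda-\A)^{-1}\|
\leq C\max_{|\lambda|\leq\Lambda}\frac1{N(\lambda)^2},\quad\forall\Lambda\geq0.
$$
Consequently, for any $\alpha>0$, we have $\|S(t)\A^{-1}\|^2=O(t^{-1/\alpha})$ as $t\to\infty$
if and only if $\liminf_{\lambda\to\infty}\lambda^\alpha N(\lambda)>0$.
\end{theorem}

\begin{remark}
The necessity of \eqref{LEV} holds for every $a$. Sufficiency may fail if the friction misses the set where the
speeds agree. For Lipschitz coefficients, Section \ref{Loc} gives a criterion valid for every $a$.
In Section \ref{Other} we show that \eqref{LEV} remains necessary and sufficient
when friction is replaced by heat conduction or by fading memory.
\end{remark}

\section{Functional Setting and Notation}

\noindent
We write $\|\cdot\|$ for the $L^2(\I)$-norm of scalar or vector functions, and $\|\cdot\|_*$
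for the norm of $H^{-1}(\I)$, dual to the norm $\|h'\|$ of $H_0^1(\I)$.
The arrow $\wto$ denotes weak$^*$ convergence in $L^\infty(\I)$.
Integrals with no limits are taken over $\I$.
The positive constants $C,c$, and those implied by the symbol $O$, depend only on the data of the problem,
and never on the frequency $\lambda$.
The energy space is the complex Hilbert space
$$
\H=H_0^1(\I)\times L^2(\I)\times H_0^1(\I)\times L^2(\I),
$$
with
$$
\|(\varphi,\tilde\varphi,\psi,\tilde\psi)\|_\H^2
=\int\big(\kappa|\varphi'+\psi|^2+\rho_1|\tilde\varphi|^2+b|\psi'|^2+\rho_2|\tilde\psi|^2\big).
$$

We take $\rho_1,\rho_2,\kappa,b$ right-continuous, and continuous at $\ell$. The impedances
$\zeta_1=\sqrt{\rho_1\kappa}$ and $\zeta_2=\sqrt{\rho_2b}$ have bounded variation, so
$$
\nu=\d x+|\d\zeta_1|+|\d\zeta_2|
$$
is a finite measure. For $\lambda>0$ and real pairs $X=(u,F)$, $Z=(w,M)$ of class $H^1$, set
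$$
D_1X=(u'-\lambda F/\kappa,\;F'+\lambda\rho_1u),\qquad
D_2Z=(w'-\lambda M/b,\;M'+\lambda\rho_2w).
$$
The \emph{amplitudes} of $X$ and $Z$ are
$$
p=(F+\ii\zeta_1u)\e^{-\ii\lambda\tau_1},\qquad q=(M+\ii\zeta_2w)\e^{-\ii\lambda\tau_2}.
$$
If $D_1X=(h_1,h_2)$ and $D_2Z=(h_3,h_4)$, the product rule gives the identities of measures
\begin{equation}
\label{AMP}
\begin{aligned}
\d p&=\e^{-\ii\lambda\tau_1}\big[\ii u\,\d\zeta_1+(h_2+\ii\zeta_1h_1)\,\d x\big],\\
\d q&=\e^{-\ii\lambda\tau_2}\big[\ii w\,\d\zeta_2+(h_4+\ii\zeta_2h_3)\,\d x\big].
\end{aligned}
\end{equation}
We also have
\begin{align}
\label{FF}
2\e^{-\ii\lambda\tau_2}F&=p\,\e^{\ii\lambda\Phi}+\bar p\,\e^{-\ii\lambda(\tau_1+\tau_2)},\\
\label{WW}
2\zeta_2^2w^2&=|q|^2-\Re(q^2\e^{2\ii\lambda\tau_2}).
\end{align}
The functions $\tau=2\tau_1$, $2\tau_2$, $\tau_1+\tau_2$ are bi-Lipschitz. For each of them, a change of variable and the
Riemann--Lebesgue lemma show that
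\begin{equation}
\label{RL}
\e^{\pm\ii\lambda\tau}\wto0\quad\text{as }\lambda\to\infty.
\end{equation}
The resolvent equation will be reduced to the following system for $Y=(X,Z)$, with source $g=(g_1,g_2,g_3,g_4)$:
\begin{equation}
\label{SYS}
D_1X=(-w+g_1,\,g_2),\qquad D_2Z=(g_3,\,F+g_4).
\end{equation}

\begin{lemma}
\label{ODE}
The following estimates hold.
\begin{enumerate}
\item[(i)] $\max|X|\leq C(\min|X|+\|D_1X\|)$ and $\max|Z|\leq C(\min|Z|+\|D_2Z\|)$.
\item[(ii)] If $Y$ solves \eqref{SYS}, then $\max|Y|\leq C(\min|Y|+\|g\|)$.
\item[(iii)] If $D_2Z=(0,h)$ and $R(x)=q(0)+\int_0^x\e^{-\ii\lambda\tau_2}h$, then
$\sup|q-R|\leq C\int|R|\,\d\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Gronwall lemma for measures: if $f\geq0$ is bounded and
$f(x)\leq A+C\int_{(y,x)}f\,\d\nu$ for all $x>y$, then $f(x)\leq A\e^{C\nu(\I)}$.
It follows by iteration, because the set $\{x_1<\dots<x_n\}$ has product measure at most $\nu(\I)^n/n!$.

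Since $X$ is continuous, $|X(x)|$ is comparable with both $|p(x)|$ and $|p(x-)|$.
Thus \eqref{AMP} yields
$$
|X(x)|\leq C|X(y)|+C\int_U|D_1X|+C\int_U|X|\,\d\nu,
$$
where $U$ is the open interval with endpoints $x$ and $y$. The same is true for $Z$.
Applying the Gronwall lemma on both sides of $y$, to each inequality or to their sum, we get (i) and (ii).

As for (iii), let $f(x)=\int_{(0,x)}|Z|\,\d\nu$. By \eqref{AMP}, $|Z|\leq C|R|+Cf$. Hence
$f(x)\leq C\int|R|\,\d\nu+C\int_{(0,x)}f\,\d\nu$, and so $|q-R|\leq f(\ell)\leq C\int|R|\,\d\nu$.
\end{proof}

\section{The Contraction Semigroup}

\noindent
For $z=(\varphi,\tilde\varphi,\psi,\tilde\psi)\in\H$, the shear force and the bending moment are
$F=\kappa(\varphi'+\psi)$ and $M=b\psi'$. The operator associated with \eqref{TIM} is
$$
\A z=\big(\tilde\varphi,\;F'/\rho_1,\;\tilde\psi,\;(M'-F-a\tilde\psi)/\rho_2\big),
$$
and $z\in\D(\A)$ means that $\tilde\varphi,\tilde\psi\in H_0^1$ and $F,M\in H^1$. It satisfies
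\begin{equation}
\label{DISS}
\Re\langle\A z,z\rangle_\H=-\int a|\tilde\psi|^2,
\end{equation}
and it has a bounded inverse by the Lax--Milgram lemma. The Lumer--Phillips theorem then provides
the contraction semigroup $S(t)$.

It is convenient to use velocities and stresses as unknowns. Let $\X$ be $L^2(\I)^4$ with the norm
$$
\|(u,F,w,M)\|_\X^2=\int\big(\rho_1|u|^2+|F|^2/\kappa+\rho_2|w|^2+|M|^2/b\big).
$$
On $\D(\B)=H_0^1\times H^1\times H_0^1\times H^1$, consider the symmetric operator
$$
\B(u,F,w,M)=\big(-F'/\rho_1,\;\kappa(u'+w),\;(F-M')/\rho_2,\;bw'\big).
$$
For $Y\in\D(\B)$, system \eqref{SYS} is the same as
$$
(\lambda-\B)Y=(g_2/\rho_1,\,-\kappa g_1,\,g_4/\rho_2,\,-bg_3).
$$
The map $Jz=(-\ii\tilde\varphi,F,-\ii\tilde\psi,M)$ is an isometry of $\H$ into $\X$. We have
$z\in\D(\A)$ exactly when $Y=Jz\in\D(\B)$, and in that case
\begin{equation}
\label{JA}
J(\ii\lambda-\A)z=\ii(\lambda-\B)Y+(0,0,aw/\rho_2,0).
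\end{equation}
In particular, $\A$ has compact resolvent.

Integrating $\psi'=M/b$ and $\varphi'=F/\kappa-\psi$ from $x=0$, we see that the range of $J$ is described by the conditions
$\int M/b=0$ and $\int(F/\kappa+xM/b)=0$. It is therefore the orthogonal complement of
$$
\K=\{(0,c_1,0,c_1x+c_2):\,c_1,c_2\in\mathbb C\}\subset\ker\B.
$$
Let $\Pi$ be the orthogonal projection onto $\K^\perp$. By the symmetry of $\B$, every $Y\in\D(\B)$ satisfies
\begin{equation}
\label{PROJ}
(\lambda-\B)\Pi Y=\Pi(\lambda-\B)Y,\qquad
\lambda\|Y-\Pi Y\|_\X\leq\|(\lambda-\B)Y\|_\X.
\end{equation}

We rely on the theorem of Pr\"uss \cite{Pru}, in the form given in \cite{GNP}.

\begin{lemma}
\label{PRU}
A contraction semigroup with generator $A$ on a complex Hilbert space fails to be exponentially stable
if and only if there are $\lambda_n\in\R$ and unit vectors $z_n\in\D(A)$ such that $(\ii\lambda_n-A)z_n\to0$.
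\end{lemma}

All the generators in this paper are invertible and commute with complex conjugation. So we may always suppose that
$\lambda_n\to\lambda_\star\in(0,\infty]$.
A \emph{quasimode} will be such a sequence $\lambda_n$, together with a bounded sequence
$Y_n=(u_n,F_n,w_n,M_n)$ in $\X$ satisfying
$$
Y_n\in\D(\B),\qquad\inf_n\|Y_n\|_\X>0,\qquad(\lambda_n-\B)Y_n\to0.
$$
Along a subsequence, either the real or the imaginary part of $Y_n$ is again a quasimode.
Hence we can take $Y_n$ real whenever we need the amplitudes.

\begin{lemma}
\label{RED}
The semigroup $S(t)$ fails to be exponentially stable if and only if there is a quasimode with $\int a|w_n|^2\to0$.
\end{lemma}

\begin{proof}
If $z_n$ is as in Lemma \ref{PRU}, then $Y_n=Jz_n$ is such a quasimode, by \eqref{DISS} and \eqref{JA}.
Conversely, given $Y_n$, put $z_n=J^{-1}\Pi Y_n$. By \eqref{JA} and \eqref{PROJ}, the norm of $z_n$ stays away from zero for large $n$,
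while $(\ii\lambda_n-\A)z_n\to0$.
\end{proof}

\begin{lemma}
\label{LOW}
If a quasimode satisfies $w_n\to0$ in $L^2(E)$ for a set $E$ of positive measure, then $\lambda_\star=\infty$.
\end{lemma}

\begin{proof}
Otherwise $Y_n$ is bounded in $H^1$. A subsequence converges uniformly to a nonzero solution $Y$ of \eqref{SYS}
with $\lambda=\lambda_\star$ and $g=0$, such that $w=0$ a.e.\ on $E$. The derivative of an $H^1$ function vanishes a.e.\ on its zero set.
Therefore \eqref{SYS} gives in turn $M=0$, $F=0$ and $u=0$ a.e.\ on $E$. This contradicts Lemma \ref{ODE}(ii).
\end{proof}

Applied to constant sequences, the lemma and \eqref{DISS} exclude imaginary eigenvalues.
Thus the imaginary axis lies in the resolvent set of $\A$.

\section{Theorem \ref{MAIN} (Necessity)}
\label{Nec}

\noindent
We prove the following statement, which does not involve the damping.
By Lemma \ref{RED}, it implies the necessity of \eqref{LEV}.

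\begin{proposition}
\label{NEC}
If \eqref{LEV} fails, there is a quasimode with $\lambda_n\to\infty$ and $\|w_n\|+\|M_n\|\to0$.
\end{proposition}

\subsection*{Proof of Proposition \ref{NEC}}
We start from a free shear wave, compute the bending wave that it excites, and then correct both.
For $\lambda\geq1$, let
$$
\beta=-\frac1{2\ell}\int(\ell-x)\cos\lambda\Phi.
$$
(This particular value matters only in Section \ref{Rates}.)
Define $X_0=(u_0,F_0)$, $Z_0=(w_0,M_0)$ and $Z_1$ by the Cauchy problems
\begin{alignat*}{2}
D_1X_0&=0,&\qquad X_0(0)&=(0,1),\\
D_2Z_0&=(0,F_0),& Z_0(0)&=(0,\beta),\\
D_2Z_1&=0,& Z_1(\ell)&=(w_0(\ell),0).
\end{alignat*}
Next, define $Z=(w,M)$ and $X=(u,F)$ by
$$
Z=Z_0-\frac x\ell Z_1,\qquad D_1X=(-w,0),\quad X(0)=(0,1).
$$
All these functions are real and depend smoothly on $\lambda$. The vector $Y=(X,Z)$ satisfies
$u(0)=w(0)=w(\ell)=0$, and it solves \eqref{SYS} with
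$$
g_1=g_2=0,\qquad(g_3,g_4)=(0,F_0-F)-Z_1/\ell.
$$
Set
$$
\eps(\lambda)=\|Z_0\|+|w_0(\ell)|.
$$
Lemma \ref{ODE}(i), applied to $X_0$, $Z_1$ and $X-X_0$, gives
\begin{equation}
\label{EPS}
c\leq|X_0(x)|\leq C,\qquad\|Z\|+\max|X-X_0|+\|g\|\leq C\eps(\lambda).
\end{equation}
The last boundary condition is obtained by tuning the frequency.

\begin{lemma}
\label{TUNE}
There are $L,\eps_0>0$ with the following property. If $\xi\geq1$ and $\eps\leq\eps_0$ on $[\xi,\xi+L]$,
then for some $\lambda$ in this interval we have $Y\in\D(\B)$ and $c\leq\|Y\|_\X\leq C$.
\end{lemma}

\begin{proof}
As in the classical Pr\"ufer method, we differentiate the equation $D_1X_0=0$ with respect to $\lambda$ and find
$$
(F_0\,\partial_\lambda u_0-u_0\,\partial_\lambda F_0)(\ell)=\int\big(F_0^2/\kappa+\rho_1u_0^2\big).
$$
By \eqref{EPS}, the number $F_0(\ell)+\ii u_0(\ell)$ has modulus at least $c$, and its argument increases with $\lambda$
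at a rate bounded away from zero. So $u_0(\ell)$ takes both a value $\geq c$ and a value $\leq-c$ on every interval
of a suitable length $L$. If $\eps_0$ is small, \eqref{EPS} forces $u(\ell)$ to change sign, hence to vanish at some $\lambda$.
The bounds on $\|Y\|_\X$ also follow from \eqref{EPS}.
\end{proof}

\begin{lemma}
\label{WEAK}
If $\lambda_n\to\infty$ and $\e^{\ii\lambda_n\Phi}\wto0$, then $\eps(\lambda_n)\to0$.
\end{lemma}

\begin{proof}
Let $p_0,q_0$ be the amplitudes of $X_0,Z_0$. By \eqref{FF} and Lemma \ref{ODE}(iii),
\begin{equation}
\label{RR}
\sup|q_0-R|\leq C\int|R|\,\d\nu,\qquad
R(x)=\beta+\frac12\int_0^x\big(p_0\e^{\ii\lambda\Phi}+\bar p_0\e^{-\ii\lambda(\tau_1+\tau_2)}\big).
\end{equation}
By \eqref{AMP}, the functions $p_0$ are bounded in $BV(\I)$, so they lie in a compact subset of $L^1(\I)$.
The hypothesis and \eqref{RL} now imply that $\beta\to0$ and $R\to0$ pointwise along $\lambda_n$.
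The functions $R$ are equi-Lipschitz, so the convergence is uniform. Hence $q_0\to0$ uniformly as well.
\end{proof}

Even when all the level sets of $\Phi$ are null, $\e^{\ii\lambda\Phi}$ need not tend weakly to zero.
Suitable frequencies are found by the averaging argument behind Wiener's theorem on continuous measures.
Expanding the square and using dominated convergence, we obtain
\begin{multline*}
\lim_{\Lambda\to\infty}\frac1\Lambda\int_\Lambda^{2\Lambda}\!\!\int_0^\ell
\Big|\int_0^x\e^{\ii\lambda\Phi(y)}\,\d y\Big|^2\d x\,\d\lambda\\
=\int_0^\ell\operatorname{meas}\big\{(y_1,y_2)\in[0,x]^2:\,\Phi(y_1)=\Phi(y_2)\big\}\,\d x.
\end{multline*}
Since \eqref{LEV} fails, the right-hand side is zero by Fubini's theorem. Thus, for some sequence $\xi_n\to\infty$,
the primitives of $\e^{\ii\xi_n\Phi}$ tend to zero in $L^2$, which implies $\e^{\ii\xi_n\Phi}\wto0$.
The family $\{\e^{\ii s\Phi}:0\leq s\leq L\}$ is compact in the uniform norm. Therefore
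$\e^{\ii\lambda_n\Phi}\wto0$ for every choice of $\lambda_n\in[\xi_n,\xi_n+L]$, and Lemma \ref{WEAK} gives
$$
\max_{[\xi_n,\xi_n+L]}\eps\to0.
$$
Lemma \ref{TUNE} and \eqref{EPS} produce the required quasimode.
\qed

\medskip

The lack of exponential stability is usually proved in one of two ways.
The first uses trigonometric solutions and needs constant coefficients; see \cite{LIM} for its
extension to Dirichlet conditions. The second compares the system with a decoupled one
by means of \cite{NRL}, as in \cite{ALA}, and needs speeds that never meet.
Proposition \ref{NEC} allows them to agree on a set of positive measure.

\section{Theorem \ref{MAIN} (Sufficiency)}
\label{Suf}

\noindent
The stabilization of a nonuniform beam with equal speeds is treated in \cite{AKS}.
For a thermal coupling on the shear force, it is shown in \cite{AJMR} that a local equality of the speeds
is enough. Exponential and polynomial estimates for nonhomogeneous beams with localized friction are
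obtained in \cite{RAM}. Under \eqref{LEV} there may be no interval on which the speeds agree, so multipliers
with a cut-off are not available. We pass to the limit in the amplitudes instead, and argue at a point of density.

\begin{proposition}
\label{SUF}
Let $\Phi$ be constant on a set $E$ of positive measure. Then no quasimode satisfies $w_n\to0$ in $L^2(E)$,
and no quasimode satisfies $\|M_n\|\to0$.
\end{proposition}

\begin{proof}
Suppose that a real quasimode satisfies $w_n\to0$ in $L^2(E)$. Then $\lambda_n\to\infty$ by Lemma \ref{LOW}.
For large $n$, Lemma \ref{ODE}(ii) gives $c\leq|Y_n|\leq C$ on $\I$, and by \eqref{AMP}
the amplitudes $p_n,q_n$ have uniformly bounded variation. By Helly's theorem, along a subsequence they converge at every point
to functions $p,q$ of bounded variation, with
\begin{equation}
\label{POS}
|p|+|q|\geq c\quad\text{on }\I.
\end{equation}
Let $r$ be the value of $\Phi$ on $E$. We may also assume that $\e^{\ii\lambda_n\Phi}\wto m$ and that $\e^{\ii\lambda_nr}$ converges.
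Then $|m|=1$ a.e.\ on $E$.

Integrating \eqref{WW} over $E$ and using \eqref{RL}, we find that $q=0$ a.e.\ on $E$.
Next we integrate the second identity of \eqref{AMP} over $(x,y]$. In view of \eqref{FF}, \eqref{RL}
and the bound $|w_n|\leq C|q_n|$, dominated convergence gives
\begin{equation}
\label{LIMQ}
\Big|q(y)-q(x)-\frac12\int_x^ymp\,\Big|\leq C\int_{(x,y]}|q|\,\d\nu,\qquad0\leq x<y\leq\ell.
\end{equation}
Almost every $x\in E$ has the following properties:
\begin{itemize}
\item $q(x)=0$, the set $\{q=0\}$ has density one at $x$, and $q$ is differentiable at $x$;
\item $x$ is a Lebesgue point of $mp$, and $|m(x)|=1$;
\item $\nu((x,y])/(y-x)$ remains bounded as $y\downarrow x$.
\end{itemize}
At such a point, $q'(x)=0$. Dividing \eqref{LIMQ} by $y-x$ and letting $y\downarrow x$, we get
$m(x)p(x)=0$. Hence $p(x)=q(x)=0$, against \eqref{POS}.

For the second claim it suffices to show that $\|M_n\|\to0$ implies $\|w_n\|\to0$. If $\lambda_\star<\infty$,
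then $\|w_n'\|\to0$ by \eqref{SYS}, and $w_n\in H_0^1$. If $\lambda_\star=\infty$, we use the identity
\begin{equation}
\label{EQUI}
\int\big(\rho_2w^2-M^2/b\big)=\frac1\lambda\int(Fw+g_3M+g_4w),
\end{equation}
which holds for every real solution $Y\in\D(\B)$ of \eqref{SYS}, since $\int(Mw)'=0$.
\end{proof}

\subsection*{Proof of Theorem \ref{MAIN} (Sufficiency)}
The derivative $\Phi'=\sigma_1-\sigma_2$ vanishes a.e.\ on the level set in \eqref{LEV}.
This set therefore contains a set $E$ of positive measure on which $a$ is bounded away from zero.
Lemma \ref{RED} and Proposition \ref{SUF} complete the proof.
\qed

\begin{example}
Let $K\subset\I$ be a closed nowhere dense set of positive measure containing $0$ and $\ell$. Put $h=0$ on $K$, and
$$
h(x)=c_0\exp\Big(-\frac1{(x-x_1)(x_2-x)}\Big)
$$
on each component $(x_1,x_2)$ of $\I\setminus K$. Then $h\in C^\infty(\I)$, and $h'$ vanishes exactly on $K$
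and at the midpoints of the components. Choose $c_0>0$ so that $|h'|\leq1/2$, and let $\kappa=b=\rho_2=a=1$.

If $\sigma_1=1+h'$, then $\Phi=h$. The beam is exponentially stable, although its speeds agree on no interval.
If $\sigma_1=1+(h')^2$, then $\Phi$ is strictly increasing, and the beam is not exponentially stable.
The set $\{\sigma_1=\sigma_2\}$ is the same for the two beams, and its measure can be any number in $(0,\ell)$.
\end{example}

\section{Arbitrary Damping Regions}
\label{Loc}

\noindent
Here $\rho_1,\rho_2,\kappa,b$ are Lipschitz, and $\Omega$ is any set of positive measure.
Put $\gamma=\frac12\sqrt{\zeta_1/\zeta_2}$. We call $(m,\omega_1,\omega_2)$ a \emph{limit triple} if
$$
\e^{\ii\lambda_n\Phi}\wto m,\qquad\e^{\ii\lambda_n\tau_j(\ell)}\to\omega_j\quad(j=1,2)
$$
for some sequence $\lambda_n\to\infty$.

\begin{theorem}
\label{LOC}
The semigroup $S(t)$ fails to be exponentially stable if and only if, for some limit triple, the problem
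\begin{equation}
\label{DIRAC}
P'=-\gamma\bar mQ,\quad Q'=\gamma mP,\qquad P(0),\,Q(0),\,\omega_1P(\ell),\,\omega_2Q(\ell)\in\R
\end{equation}
has a nonzero solution with $Q=0$ a.e.\ on $\Omega$.
\end{theorem}

\begin{proof}
Let $\lambda_n$ generate a limit triple. Let $Y_n$ be uniformly bounded real solutions of \eqref{SYS}
whose sources tend to zero in $L^2$. By \eqref{AMP}, their amplitudes are bounded in $H^1$,
so along a subsequence they converge uniformly to some $p,q$. We insert in \eqref{AMP} the relation \eqref{FF} and the formulae
$$
2\ii\zeta_1u=p\,\e^{\ii\lambda\tau_1}-\bar p\,\e^{-\ii\lambda\tau_1},\qquad
2\ii\zeta_2w=q\,\e^{\ii\lambda\tau_2}-\bar q\,\e^{-\ii\lambda\tau_2},
$$
all written for $Y_n$. By \eqref{RL}, the limits satisfy
$$
p'=\frac{\zeta_1'}{2\zeta_1}\,p-\frac{\zeta_1}{2\zeta_2}\,\bar mq,\qquad
q'=\frac{\zeta_2'}{2\zeta_2}\,q+\frac12\,mp.
$$
So $P=p/\sqrt{\zeta_1}$ and $Q=q/\sqrt{\zeta_2}$ solve the differential equations in \eqref{DIRAC}.
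The four boundary conditions hold exactly when $u_n$ and $w_n$ tend to zero at both endpoints.
Moreover, by \eqref{WW},
$$
\int aw_n^2\to\int\frac{a|Q|^2}{2\zeta_2}.
$$

If $S(t)$ is not exponentially stable, we apply this to the quasimode of Lemma \ref{RED}.
It has $\lambda_n\to\infty$ by Lemma \ref{LOW}, and a subsequence generates a limit triple.

Conversely, let $(P,Q)$ be as in the statement. Solve \eqref{SYS} with $\lambda=\lambda_n$, $g=0$ and
$Y_n(0)=(0,\sqrt{\zeta_1}P,0,\sqrt{\zeta_2}Q)(0)$. These solutions are uniformly bounded by Lemma \ref{ODE}(ii).
By uniqueness for the Cauchy problem, their amplitudes converge to $\sqrt{\zeta_1}P$ and $\sqrt{\zeta_2}Q$.
Hence $u_n(\ell)$, $w_n(\ell)$ and $\int aw_n^2$ tend to zero.
Let $\tilde Y_n$ solve \eqref{SYS} with $g=0$ and $\tilde Y_n(\ell)=(u_n(\ell),0,w_n(\ell),0)$.
Then $\tilde Y_n\to0$ uniformly, and $Y_n-(x/\ell)\tilde Y_n$ is a quasimode as in Lemma \ref{RED}.
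\end{proof}

\begin{example}
Suppose that the speeds agree exactly on an interval $[x_1,x_2]\subset(0,\ell)$ with $x_1<x_2$, and that $\Omega$ is its complement.
In every limit triple, $m$ is a constant $\omega$ of modulus one on $[x_1,x_2]$. Elsewhere it vanishes,
by the Riemann--Lebesgue lemma. On $[x_1,x_2]$ we have $2\gamma=\sqrt{\kappa/b}$, and the solutions with $Q(x_1)=0$ are
$$
P(x)=P(0)\cos\int_{x_1}^x\gamma,\qquad Q(x)=\omega P(0)\sin\int_{x_1}^x\gamma.
$$
Since there are limit triples with $\omega_1=1$, the semigroup is exponentially stable if and only if
$$
\int_{x_1}^{x_2}\sqrt{\kappa/b}\;\d x\notin2\pi\mathbb Z.
$$
Multiplying $\rho_1$ and $\kappa$ by the same constant changes this integral but not the speeds.
So the hypothesis on $a$ cannot be dropped from Theorem \ref{MAIN}.
\end{example}

\section{Theorem \ref{RATE} (Decay Rates)}
\label{Rates}

\noindent
Throughout this section, the hypotheses of Theorem \ref{RATE} are in force.
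We show that $N(\lambda)$ measures the smallest bending component of a wave with frequency near $\lambda$.
The passage from there to the resolvent follows the abstract scheme of \cite{CPSST}.

We first collect some elementary facts. Let $\lambda\geq1$ and $\|h\|_{H^1}\leq C$.
Multiplication by $h$ is bounded on $H_0^1$, hence on $H^{-1}$. For $\tau$ as in \eqref{RL}, an integration by parts gives
\begin{equation}
\label{NS}
\max_x\Big|\int_0^xh\,\e^{\pm\ii\lambda\tau}\Big|\leq\frac C\lambda.
\end{equation}
Since $(\ell-x)(h-h(0))$ and $x(h-h(\ell))$ belong to $H_0^1$,
\begin{equation}
\label{END}
\Big|\int(\ell-x)(h-h(0))\e^{\ii\lambda\Phi}\Big|+\Big|\int x(h-h(\ell))\e^{\ii\lambda\Phi}\Big|
\leq C\|\e^{\ii\lambda\Phi}\|_*.
\end{equation}
The function $N$ is even, continuous, positive and bounded. For $|s|\leq L$, it satisfies
\begin{equation}
\label{NN}
\frac1\lambda\leq CN(\lambda),\qquad N(\lambda+s)\leq CN(\lambda),\qquad
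\Big|\int x\,\e^{\ii\lambda\Phi}\Big|\leq CN(\lambda)^{2/3}.
\end{equation}
For the first inequality, test $\e^{\ii\lambda\Phi}$ against $x(\ell-x)\e^{-\ii\lambda\Phi}$.
For the second, use the multiplier bound and \eqref{END} with $h=\e^{\ii s\Phi}$.
For the third, test against $x\min\{1,(\ell-x)/\delta\}$ with $0<\delta\leq\ell$. This gives the bound
$C\delta+C\delta^{-1/2}N(\lambda)$, and we take $\delta=cN(\lambda)^{2/3}$.

\begin{lemma}
\label{OBS}
There is $\lambda_0\geq1$ such that, for all $\lambda\geq\lambda_0$ and $Y\in\D(\B)$,
$$
\|M\|+N(\lambda)\|Y\|_\X\leq C\big(\|w\|+\|(\lambda-\B)Y\|_\X\big).
$$
\end{lemma}

\begin{proof}
We may take $Y$ real and of unit norm. With $g$ as in \eqref{SYS}, put $\delta=\|w\|+\|g\|$.
There is nothing to prove unless $\delta$ is small. Then $c\leq|Y|\leq C$ by Lemma \ref{ODE}(ii),
and the amplitudes $p,q$ are bounded in $H^1$. By \eqref{EQUI},
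\begin{equation}
\label{MM}
\|M\|^2\leq C(\delta^2+\delta/\lambda).
\end{equation}
Thus $\max|q|\leq C\|q\|^{1/2}$ is small, and so $|p|\geq c$ on $\I$.

Let $\chi=x(\ell-x)$. Since $2F^2=|p|^2+\Re(p^2\e^{2\ii\lambda\tau_1})$, estimate \eqref{NS} gives $\int\chi F^2\geq c$
for large $\lambda$. On the other hand, $\|(\chi F)'\|\leq C\lambda$, and therefore
$$
\int\chi F^2=\int\chi F(M'+\lambda\rho_2w-g_4)\leq C\lambda(\|M\|+\delta)
\leq C\big(\lambda\delta+\sqrt{\lambda\delta}\,\big).
$$
It follows that $1/\lambda\leq C\delta$. Going back to \eqref{MM}, we get $\|M\|+\|q\|\leq C\delta$.

Now \eqref{AMP}, \eqref{FF} and \eqref{NS} yield, uniformly in $x,y\in\I$,
\begin{equation}
\label{QQ}
q(x)=q(y)+\frac12\int_y^xp\,\e^{\ii\lambda\Phi}+O(\delta).
\end{equation}
So $p\,\e^{\ii\lambda\Phi}$ has a primitive whose $L^2$-norm is $O(\delta)$.
As $1/p$ is bounded in $H^1$, this gives $\|\e^{\ii\lambda\Phi}\|_*\leq C\delta$.
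Finally, we integrate \eqref{QQ} in $x$, first with $y=0$ and then with $y=\ell$.
Using \eqref{END} and the boundary conditions on $u$ and $w$, we obtain
\begin{align*}
2\ell M(0)+F(0)\int(\ell-x)\e^{\ii\lambda\Phi}&=O(\delta),\\
2\ell M(\ell)-F(\ell)\int x\,\e^{\ii\lambda(\Phi-\Phi(\ell))}&=O(\delta).
\end{align*}
At the endpoints, $|F|=|p|\geq c$. Taking imaginary parts, we conclude that $N(\lambda)\leq C\delta$.
\end{proof}

\begin{lemma}
\label{SHARP}
There is $N_0>0$ such that, if $\xi\geq1$ and $N(\xi)\leq N_0$, then Lemma \ref{TUNE} applies on $[\xi,\xi+L]$,
and the frequency it provides satisfies $\eps(\lambda)\leq CN(\xi)$.
\end{lemma}

\begin{proof}
Write $N=N(\xi)$ and let $\lambda\in[\xi,\xi+L]$. We use the notation of Section \ref{Nec}, and apply \eqref{NN} freely.
The amplitude $p_0$ is bounded in $H^1$, and $p_0(0)=1$. The function
$$
R_1(x)=\beta+\frac12\int_0^xp_0\e^{\ii\lambda\Phi}
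$$
satisfies $\|R_1'\|_*\leq CN$. By \eqref{END} and the choice of $\beta$,
$$
\int R_1=\frac\ii2\int(\ell-x)\sin\lambda\Phi+O(N)=O(N).
$$
Hence $\|R_1\|\leq CN$. Since $\d\nu\leq C\,\d x$, we infer from \eqref{RR} and \eqref{NS} that $q_0=R_1+O(N)$ uniformly on $\I$.
In particular, $\|Z_0\|\leq CN$. Using \eqref{END} again,
$$
\ell R_1(\ell)=\int R_1+\int xR_1'=\frac{p_0(\ell)}2\int x\,\e^{\ii\lambda\Phi}+O(N).
$$
We multiply by $2\e^{\ii\lambda\tau_2(\ell)}$ and take imaginary parts, to get
$$
2\ell\zeta_2(\ell)w_0(\ell)=\Im\Big[(F_0+\ii\zeta_1u_0)(\ell)\int x\,\e^{\ii\lambda(\Phi-\Phi(\ell))}\Big]+O(N).
$$
Therefore
$$
\eps(\lambda)\leq CN+CN^{2/3}|u_0(\ell)|.
$$
If $N_0$ is small, then $\eps\leq\eps_0$ on the whole interval, and Lemma \ref{TUNE} applies.
At the resulting frequency $u(\ell)=0$, so that $|u_0(\ell)|\leq C\eps(\lambda)$ by \eqref{EPS}.
The last term can then be absorbed on the left.
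\end{proof}

\subsection*{Proof of Theorem \ref{RATE}}
The norm of the resolvent is an even continuous function of $\lambda$.
Let $\lambda\geq\lambda_0$, $f=(\ii\lambda-\A)z$ and $Jz=(\hat u,\hat F,\hat w,\hat M)$.
By \eqref{DISS}, $a_0\|\hat w\|^2\leq\|f\|_\H\|z\|_\H$. Together with \eqref{JA} and Lemma \ref{OBS}, this gives
\begin{equation}
\label{UP}
\|\hat w\|+\|\hat M\|+N(\lambda)\|z\|_\H\leq C\Big(\|f\|_\H+\sqrt{\|f\|_\H\|z\|_\H}\Big).
\end{equation}
Since $N$ is bounded, $\|z\|_\H\leq CN(\lambda)^{-2}\|f\|_\H$, and the upper bound follows.

For the lower bound, fix $s\in[0,\Lambda]$. We need a frequency $\lambda\in[0,s]$ at which the resolvent has norm at least
$cN(s)^{-2}$. If $N(s)$ exceeds a fixed small constant, we take $\lambda=0$. Otherwise $\xi=s-L\geq\lambda_0$,
because $N$ is positive and continuous, and $N(\xi)\leq CN(s)\leq N_0$.
Let $\lambda$ and $Y$ be given by Lemma \ref{SHARP}, and choose
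$$
f=J^{-1}\Pi Y,\qquad z=(\ii\lambda-\A)^{-1}f.
$$
By \eqref{PROJ} and \eqref{EPS}, $c\leq\|f\|_\H\leq C$. The first two components of $(\lambda-\B)Y$ vanish.
Hence \eqref{JA}, the symmetry of $\B$ and \eqref{EPS} give
$$
\|f\|_\H^2=\langle Jf,Y\rangle_\X=\ii\langle Jz,(\lambda-\B)Y\rangle_\X+\int a\hat ww
\leq CN(s)\big(\|\hat w\|+\|\hat M\|\big).
$$
By \eqref{UP}, we arrive at $1\leq CN(s)(1+\|z\|_\H^{1/2})$. As $N(s)$ is small, $\|z\|_\H\geq cN(s)^{-2}$.

The last assertion follows from the theorem of Borichev and Tomilov \cite{BT}. For a bounded semigroup on a Hilbert space
whose generator has no imaginary spectrum, it states that $\|(\ii\lambda-\A)^{-1}\|=O(|\lambda|^{2\alpha})$ as $|\lambda|\to\infty$ if and only if
$\|S(t)\A^{-1}\|=O(t^{-1/(2\alpha)})$ as $t\to\infty$.
\qed

\section{Heat Conduction and Fading Memory}
\label{Other}

\noindent
Propositions \ref{NEC} and \ref{SUF} concern the undamped beam, so they apply to other dissipation mechanisms.
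We keep the first equation of \eqref{TIM} and the boundary conditions, with coefficients of bounded variation.

In the \emph{thermoelastic beam}, the second equation is replaced by
\begin{equation}
\label{HEAT}
\begin{cases}
\rho_2\psi_{tt}-(b\psi_x)_x+\kappa(\varphi_x+\psi)+(\varsigma\theta)_x=0,\\
\noalign{\vskip1mm}
\rho_3\theta_t-(k\theta_x)_x+\varsigma\psi_{xt}=0,
\end{cases}
\end{equation}
with $\theta=0$ at the endpoints. Here $\rho_3,k\in L^\infty(\I)$ and the Lipschitz function $\varsigma$ have positive infimum.
The phase space is $\H\times L^2(\I)$, with weight $\rho_3$ in the last factor.
The domain of the generator is given by $z\in\D(\A)$, $\theta\in H_0^1$ and $k\theta'\in H^1$.
The right-hand side of \eqref{DISS} becomes $-\int k|\theta'|^2$.

In the \emph{viscoelastic beam}, the second equation is replaced by
\begin{equation}
\label{MEM}
\rho_2\psi_{tt}-(b\psi_x)_x+\int_0^\infty\mu(s)(b\psi_x)_x(t-s)\,\d s+\kappa(\varphi_x+\psi)=0.
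\end{equation}
The kernel $\mu\geq0$ is nonincreasing and absolutely continuous on $[0,\infty)$, with mass $\mu_0\in(0,1)$.
It satisfies the condition of \cite{CP}: for some $C\geq1$ and $\delta>0$,
\begin{equation}
\label{KER}
\mu(t+s)\leq C\e^{-\delta t}\mu(s),\quad\forall t,s>0.
\end{equation}
We use the history variable $\eta$ of Dafermos \cite{DAF}. It belongs to the space $\M$ of $H_0^1$-valued functions
with $\|\eta\|_\M^2=\int_0^\infty\mu\|\sqrt b\,\eta_x\|^2\,\d s<\infty$, and it solves $\eta_t=T\eta+\psi_t$.
Here $T=-\partial_s$, with the condition $\eta(0)=0$, generates the right translations on $\M$.
The bending moment is now
$$
M=(1-\mu_0)b\psi'+b\int_0^\infty\mu(s)\eta_x(s)\,\d s.
$$
The phase space is $\H\times\M$, with $(1-\mu_0)b$ in place of $b$ in the norm of $\H$. The domain of the generator is given by
$\tilde\varphi,\tilde\psi\in H_0^1$, $F,M\in H^1$ and $\eta\in\D(T)$. For $\eta\in\D(T)$, integration by parts in $s$ gives (see \cite{GP})
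\begin{equation}
\label{TT}
\Re\langle T\eta,\eta\rangle_\M=\frac12\int_0^\infty\mu'\|\sqrt b\,\eta_x\|^2\,\d s,\qquad
\int_0^\infty\mu\,T\eta\,\d s=\int_0^\infty\mu'\eta\,\d s.
\end{equation}
The first quantity replaces the right-hand side of \eqref{DISS}. By \eqref{KER}, the translations decay exponentially on $\M$,
so $(\ii\lambda-T)^{-1}$ is bounded uniformly in $\lambda\in\R$.

Both generators are dissipative. They are also invertible: one first reads off the velocities, then solves for $\theta$ or $\eta$,
and finally finds $(\varphi,\psi)$ by the Lax--Milgram lemma. Hence they generate contraction semigroups.

For constant coefficients, \eqref{HEAT} was studied in \cite{MRR}, and the necessity of equal speeds under Dirichlet conditions
was proved in \cite{LIM}. The exponential stability of \eqref{MEM} with constant coefficients and equal speeds
is due to \cite{MRFS}, and to \cite{CDP} for kernels satisfying \eqref{KER}.

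\begin{theorem}
\label{OTHER}
Each of the two semigroups is exponentially stable if and only if \eqref{LEV} holds.
\end{theorem}

\begin{proof}
Suppose that \eqref{LEV} fails. Take the quasimode of Proposition \ref{NEC} and put $z_n=J^{-1}\Pi Y_n$.
Then $\|\psi_n'\|+\|\tilde\psi_n\|\to0$, the norm of $z_n$ stays away from zero, and
$(\ii\lambda_n-\A)z_n\to0$ for $a=0$.

In the thermoelastic case, let $\theta_n\in H_0^1$ solve
$$
\ii\lambda_n\rho_3\theta_n-(k\theta_n')'=-\varsigma\tilde\psi_n'.
$$
Testing with $\theta_n$ and taking real parts, we get $\|\theta_n'\|\leq C\|\tilde\psi_n\|\to0$.
So $(z_n,\theta_n)$, once normalized, is a sequence as in Lemma \ref{PRU}.

In the viscoelastic case, let $\eta_n(s)=(1-\e^{-\ii\lambda_ns})\psi_n$. Then
$$
\ii\lambda_n\eta_n-T\eta_n-\tilde\psi_n=\ii\lambda_n\psi_n-\tilde\psi_n\to0\quad\text{in }\M.
$$
The bending moment equals $(1-\hat\mu_n)b\psi_n'$, where $\hat\mu_n=\int_0^\infty\mu(s)\e^{-\ii\lambda_ns}\,\d s$
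has modulus at most $2\mu(0)/\lambda_n$. The only new error term is $\hat\mu_n(b\psi_n')'$. It tends to zero in $L^2$,
because $(b\psi_n')'-\ii\lambda_n\rho_2\tilde\psi_n$ is bounded and $\|\tilde\psi_n\|\to0$. Again Lemma \ref{PRU} applies.

Conversely, assume \eqref{LEV}, and suppose that there is a sequence as in Lemma \ref{PRU}, with $\lambda_n\to\lambda_\star\in(0,\infty]$.
We show that $Y_n=(-\ii\tilde\varphi_n,F_n,-\ii\tilde\psi_n,M_n)$ is a quasimode with $\|M_n\|\to0$,
which contradicts Proposition \ref{SUF}.

In the thermoelastic case, dissipation gives $\theta_n\to0$ in $H_0^1$, so $Y_n$ is a quasimode.
With $\chi=x(\ell-x)$, the sequence $\chi M_n/\lambda_n$ is bounded in $H_0^1$. We test the heat equation against it.
Since $\tilde\psi_n'-\ii\lambda_nM_n/b\to0$ in $L^2$, we obtain $\int\chi\varsigma|M_n|^2/b\to0$.
The functions $M_n$ are uniformly bounded by Lemma \ref{ODE}(ii). Hence $\|M_n\|\to0$.

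In the viscoelastic case, we adapt an argument from \cite{CDP,Flat}. The bound on $(\ii\lambda_n-T)^{-1}$ gives
$$
\eta_n-(1-\e^{-\ii\lambda_ns})\psi_n\to0\quad\text{in }\M,
$$
while dissipation gives $\int_0^\infty|\mu'|\,\|\eta_{nx}\|^2\,\d s\to0$. Consequently,
$$
\|\psi_n'\|^2\int_0^\infty\min\{\mu,|\mu'|\}\,|1-\e^{-\ii\lambda_ns}|^2\,\d s\to0.
$$
The weight $\min\{\mu,|\mu'|\}$ is positive on a set of positive measure. So the last integral has a positive limit,
by dominated convergence if $\lambda_\star<\infty$ and by the Riemann--Lebesgue lemma otherwise.
It follows that $\psi_n'$, $\eta_n$ and $M_n$ tend to zero in their norms, and that $\|Y_n\|_\X\to1$.
The first three components of $(\lambda_n-\B)Y_n$ tend to zero by the resolvent equations. As for the fourth, \eqref{TT} gives
$$
\ii\lambda_nM_n/b-\tilde\psi_n'-\int_0^\infty\mu'\eta_{nx}\,\d s\to0\quad\text{in }L^2.
$$
The squared norm of the integral is at most $\mu(0)\int_0^\infty|\mu'|\,\|\eta_{nx}\|^2\,\d s$, which tends to zero.
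Thus $Y_n$ is a quasimode.
\end{proof}

\end{document}
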